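\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hh}{\hat h}
\newcommand{\ha}{\hat\alpha}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\wa}{\widetilde{a}}
\newcommand{\MS}{\ensuremath{\overline{\rm MS}}}

\begin{document}

\begin{center}
{\bf\Large QCD vertices beyond four loops:\\[2mm]
WST identities and RG quantities at large $N_f$}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The three-gluon and ghost-gluon vertices with one vanishing momentum are
calculated to all loops at the first non-trivial order in $1/N_f$, in an
arbitrary covariant gauge. The ghost-gluon functions, including the derivative
needed in the differential Ward--Slavnov--Taylor (WST) identity, are obtained in
closed form. They express the whole three-gluon vertex through the gluon
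two-point function. As a consequence, the five-loop $N_f^4$ terms of both
vertices are completely determined in the MiniMOM scheme.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

The vertices of massless QCD are best known in the zero-momentum limit, where
they reduce to propagator-type integrals. Two-loop results were obtained by
Braaten and Leveille~\cite{BL} in the Feynman gauge, and by Davydychev, Osland and
Tarasov~\cite{DOT2,DOT3} in an arbitrary covariant gauge. The latter authors also
showed that a differential WST identity fixes the whole three-gluon vertex in
this limit. The three-loop calculation is due to Chetyrkin and
R\'etey~\cite{CR}, and the four-loop one to Ruijl, Ueda, Vermaseren and
Vogt~\cite{RUVV}. To our knowledge, the non-Abelian finite parts have not been
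calculated at any higher order.

The renormalization group (RG) functions are available at five loops, in the
\MS\ scheme~\cite{five}, in the MiniMOM scheme of ref.~\cite{MM}
(see ref.~\cite{RUVV}), and in other momentum subtraction schemes~\cite{Gr23}.
They require finite parts only up to four loops. In QED the renormalization has
recently been carried to six loops~\cite{QED6}.

All-order information can be obtained when the number of quarks $N_f$ is large.
We use the bubble-chain technique of Palanques-Mestre and Pascual~\cite{PMP},
which was applied to the photon polarization operator by Broadhurst and by
Beneke~\cite{Bro}. The QCD anomalous dimensions and $\beta$ function at order
$1/N_f$ were found by Gracey~\cite{Gr93}. The dressed one-loop diagrams that we
need also occur in Schwinger--Dyson studies of the ghost-gluon kernel in the
Landau gauge~\cite{SDE}, where they are evaluated numerically with model or
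lattice input.

In this paper we calculate the terms $h^{l+1}N_f^{\,l}$ of the vertices for all
$l$, where $h=\alpha_s/(4\pi)$. The main step is the evaluation of a diagram with
two bubble chains and a quark triangle. The results are stated in Section~4 and
derived in Sections~5--7. They go beyond ref.~\cite{RUVV} in the number of loops,
but only for the highest power of $N_f$.

%=====================================================================
\section{Preliminaries}
%=====================================================================

We follow the notation of ref.~\cite{DOT3}. The gauge parameter is $\alpha=1-\xi$,
the space-time dimension is $n=4-2\ep$, and $T=N_fT_R$. The transverse gluon
propagator and the ghost propagator are their lowest-order values multiplied by
$1/J$ and $G$, respectively. The three-gluon vertex is decomposed as
\begin{equation}
\Gamma_{\mu_1\mu_2\mu_3}(p,-p,0)=
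(2g_{\mu_1\mu_2}p_{\mu_3}-g_{\mu_1\mu_3}p_{\mu_2}-g_{\mu_2\mu_3}p_{\mu_1})\,T_1
-p_{\mu_3}\Big(g_{\mu_1\mu_2}-\frac{p_{\mu_1}p_{\mu_2}}{p^2}\Big)T_2 .
\end{equation}
The ghost-gluon vertex is $p_1^\mu\wG_{\mu\nu}(p_1,p_2;p_3)$, where $p_1,p_2,p_3$
belong to the out-ghost, the in-ghost and the gluon. Let $a$ be the coefficient of
$g_{\mu\nu}$ in $\wG_{\mu\nu}$. Its values at $p_3=0$ and $p_2=0$ are called $a_3$
and $a_2$. The components $p^\mu p^\nu\wG_{\mu\nu}/p^2$ in the same two limits are
called $\wG_g$ and $\wG_h$~\cite{CR}. We also need
\begin{equation}
\wa_2=\partial a/\partial z\,\big|_{z=0}
\qquad\mbox{for}\qquad p_1=(1+z)p,\quad p_2=-zp,\quad p_3=-p .
\label{a2t}
\end{equation}

Renormalized functions refer to the \MS\ scheme. A prime denotes the derivative
with respect to $L=\ln(-p^2/\mu^2)$, and final results are given at $L=0$. We put
\begin{equation}
\eta=J'/J,\qquad \hh=hG^2/J,\qquad \ha=\alpha J,\qquad \tau=\tfrac43T\hh .
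\label{hat}
\end{equation}
Here $\hh$ and $\ha$ are the parameters of the MiniMOM scheme~\cite{MM}. In that
scheme the ghost-gluon functions are unchanged, and the three-gluon functions are
$\hat T_i=T_i/(GJ)$.

We expand in $h$ at fixed $t=\frac43Th$ and $\alpha$. After the quarks have been
integrated out, this is the loop expansion for the gauge-invariant action $S$
consisting of the Yang--Mills term and the quark determinant. At leading order
$G=1$, and $J$ equals
\begin{equation}
J_0=1-\frac t\ep+\frac t\ep\,d(\ep)\,e^{-\ep L}\;\to\;1+t\big(\tfrac53-L\big),
\qquad
d(\ep)=\frac{6e^{\gamma_E\ep}\,\Gamma(1+\ep)\Gamma^2(2-\ep)}{\Gamma(4-2\ep)} .
\label{J0}
\end{equation}
The first order consists of one-loop diagrams built from the propagator and
vertices of $S$. In first-order terms one can put $\hh=h/J_0$, $\ha=\alpha J_0$ and
$\tau=t/J_0$, so that $\tau'=\tau^2$. Terms of second order are omitted throughout.

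Inside integrals we use Euclidean momenta with $p^2=1$, and the notation
\begin{equation}
q=k+p,\quad y=k^2,\quad x=q^2,\quad \omega=k\cdot p,\quad
s=1-\frac{\omega^2}{y},\quad \sigma=\frac{ys}{n-1}.
\end{equation}
The symbol $\int$ stands for $\int{\rm d}^4k/\pi^2$, or for its $n$-dimensional
version. We write $J_k,J_q,J_p$ for $J_0$ at the corresponding momenta. The
leading-order propagator is
\begin{equation}
D_{\mu\nu}(k)=\frac{\delta_{\mu\nu}-k_\mu k_\nu/y}{yJ_k}
+\alpha\frac{k_\mu k_\nu}{y^2}.
\end{equation}
The leading-order three-gluon vertex is the tree vertex plus the renormalized
quark triangle. With $\Pi_{\mu\nu}(k)=J_k(y\delta_{\mu\nu}-k_\mu k_\nu)$, gauge
invariance of $S$ gives
\begin{equation}
p_{3\mu_3}\Gamma_{\mu_1\mu_2\mu_3}(p_1,p_2,p_3)
=\Pi_{\mu_1\mu_2}(p_2)-\Pi_{\mu_1\mu_2}(p_1)\qquad\mbox{(and cyclic)} .
\label{ward}
\end{equation}

Since $J_k=J_p(1-\tau\ln y)$ and $J_q=J_p(1-\tau\ln x)$, the expansion in $\tau$
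produces logarithmic moments:
\begin{equation}
\int\frac{J_p^2\,f}{J_kJ_q}=\B\Big[\int\frac{f}{y^ux^v}\Big],\qquad
\B[u^mv^l]=m!\,l!\,(-\tau)^{m+l}.
\label{B}
\end{equation}
The same rule with one variable applies when there is one dressed propagator.

We shall split convergent integrals into terms that diverge separately at
$y\to0$ or $y\to\infty$. In such cases we insert $y^{-\delta}$ in every term,
continue analytically in $\delta$, and keep the $\delta^0$ parts, since the poles
cancel in the sum. Accordingly, in eq.~(\ref{B}) one expands first in $v$ and then
in $u$, and $\B$ annihilates negative powers of $u$. If $J_k$ is absent, one takes
the coefficient of $u^0$.

The one-loop integrals follow from the standard formula ($i,j=0,1$; $\nu=2+j$)
\begin{equation}
\int\frac{\omega^i\sigma^j}{y^ax^b}=\frac1{2^j}
\Big(\frac{a-\nu}{2\nu-a-b}\Big)^{i}\,
\frac{\Gamma(\nu-a)\Gamma(\nu-b)\Gamma(a+b-\nu)}
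{\Gamma(a)\Gamma(b)\Gamma(2\nu-a-b)} .
\label{master}
\end{equation}
They involve the following two functions, where $w=u+v$:
\begin{align}
E(u,v)&=\frac{\Gamma(1-u)\Gamma(1-v)\Gamma(1+w)}{\Gamma(1+u)\Gamma(1+v)\Gamma(1-w)}
=1-2uvw\big[\zeta_3+\zeta_5(u^2+uv+v^2)\big]+\dots,\label{E}\\
\chi(v)&=\partial_uE\big|_{u=0}=-2\sum_{j\ge1}\zeta_{2j+1}v^{2j}.
\end{align}
The omitted terms of $E$ have degree six or higher.

%=====================================================================
\section{WST identities}
%=====================================================================

For the bare functions, the identities of refs.~\cite{DOT2,DOT3} can be written as
\begin{equation}
T_1=a_3GJ,\qquad
T_1-\tfrac12T_2=G(0)\big[a_2(J+J')-Ja_2'+\wa_2J\big].
\label{WST}
\end{equation}
In dimensional regularization $G(0)=1$, and $\wa_2$ is obtained by differentiating
the integrand. We divide eqs.~(\ref{WST}) by $GJ$ and multiply them by
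$\widetilde Z_1$. Using $Z_1/Z_3=\widetilde Z_1/\widetilde Z_3$, and $\eta=-\tau$ at
leading order, we get
\begin{gather}
\hat T_1=a_3,\qquad \hat T_1-\tfrac12\hat T_2=1+\eta+\hh C_AR,\label{WSTren}\\
\hh C_AR=(1-\tau)(a_2-1)-a_2'+\big[\wa_2-(1-\tau)G^{(1)}\big].\label{Rdef}
\end{gather}
Here $a_2$ is renormalized, whereas $G^{(1)}$ is the unsubtracted first-order term
of $G$. The two terms in the square brackets have poles, which cancel
(Section~5). Thus no three-gluon diagram of first order has to be calculated.

%=====================================================================
\section{Results for the three-gluon vertex}
%=====================================================================

To all orders in $\tau$, we find
\begin{align}
\hat T_1&=1+\hh C_A\big(\tfrac12\ha+\B[M_3]\big),\label{T1}\\
\tfrac12\hat T_2&=\hat T_1-1-\eta-\hh C_A\big(R_0+\ha R_1-\tfrac18\ha^2\big),\label{T2}\\
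R_0&=\tfrac16\big(\B[W_p]+3\tau\B[K]+\B[M_G(-u)]+\B[W_k]\big)-(1-\tau)\B[M_G],
\label{R0}\\
R_1&=\B\Big[\frac{(1+u)\chi(u)}4+\frac{4+u}{8(1-u)(2+u)}\Big].\label{R1}
\end{align}
The functions occurring here are
\begin{align}
M_3&=-\frac{u(3+u)}{4(1-u^2)(4-u^2)},\qquad
M_G=\frac3{2u(1-u^2)(2-u)},\label{M}\\
W_p&=\frac{3E}{(1+u)(2+u)}\Big[\frac{1-v}u-\frac{1+w}{2(1+v)(1-w)}\Big],\label{Wp}\\
K&=\frac{E}{u^2(1+u)^2}
+\frac{v\,[(1-v)\partial_vE-(1+u)\partial_uE]}{uw(1+u)^2},\label{K}\\
W_k&=\frac3{4(2-v)}+\frac3{2(1-v^2)(2-v)}+\frac{3v}{1-v}+3\chi(v).\label{Wk}
\end{align}
The function $K$ has no pole at $w=0$, because $E=1$ on that line.

In particular, partial fractions give every coefficient of $\hat T_1$:
\begin{align}
\B[M_3]&=\sum_{l\ge1}\frac{l!}{48}\big[4-2^{-l}-(-1)^l(8-5\cdot2^{-l})\big]\tau^l\nn\\
&=\tfrac3{16}\tau-\tfrac18\tau^2+\tfrac{45}{32}\tau^3-\tfrac{15}8\tau^4+\dots
\label{BM3}
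\end{align}
With the help of eq.~(\ref{E}), the coefficients of $(-\tau)^l$ needed for five
loops are found to be
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc}
$l$&0&1&2&3&4\\\hline
$\B[W_p]$&$-3$&$\frac{15}4$&$-\frac{45}4-9\zeta_3$&$\frac{63}8+48\zeta_3$
&$-\frac{297}2-75\zeta_3-150\zeta_5$\\
$\B[K]$&$3$&$-4-4\zeta_3$&$10+20\zeta_3$&$-36-48\zeta_3-48\zeta_5$&\\
$\B[W_k]$&$\frac98$&$\frac{57}{16}$&$\frac{129}{16}-12\zeta_3$&$\frac{675}{32}$
&$\frac{1539}{16}-144\zeta_5$\\
$\B[M_G]$&$\frac38$&$\frac{15}{16}$&$\frac{15}{16}$&$\frac{189}{32}$&$\frac{189}{16}$
\end{tabular}
\end{center}
Therefore
\begin{align}
R_0&=-\tfrac58+\tfrac74\tau-\big(\tfrac14+\tfrac32\zeta_3\big)\tau^2+(8+2\zeta_3)\tau^3
-\big(\tfrac{207}{32}-\tfrac{23}2\zeta_3+25\zeta_5\big)\tau^4+\dots,\\
R_1&=\tfrac14-\tfrac3{16}\tau+\big(\tfrac7{16}-\zeta_3\big)\tau^2
-\big(\tfrac{39}{32}-3\zeta_3\big)\tau^3+\big(\tfrac{81}{16}-12\zeta_5\big)\tau^4+\dots
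\end{align}
The anomalous dimension $\eta$ is available through five loops, see
eq.~(\ref{eta}). Substituting it, we obtain
\begin{align}
\tfrac12\hat T_2&=\tau-\hh C_FF_F
+\hh C_A\big[U_0+\ha U_1+\ha^2\big(\tfrac18-\tfrac12\tau\big)\big],\label{T2MM}\\
U_0&=-\tfrac{37}{24}+\tfrac{43}{16}\tau-\big(\tfrac{19}4+\tfrac92\zeta_3\big)\tau^2
-\big(\tfrac{277}{96}-12\zeta_3\big)\tau^3
+\big(\tfrac{713}{32}-\tfrac{173}2\zeta_3+55\zeta_5\big)\tau^4+\dots,\nn\\
U_1&=\tfrac34-\tfrac5{16}\tau-\big(\tfrac7{16}-\zeta_3\big)\tau^2
+\big(\tfrac7{32}+\zeta_3\big)\tau^3-\big(\tfrac{81}{16}-12\zeta_5\big)\tau^4+\dots,\nn
\end{align}
where the Abelian function $F_F$ is given in eq.~(\ref{FF}). The $\tau^4$ terms in
eqs.~(\ref{BM3}) and (\ref{T2MM}) form the complete five-loop $N_f^4$
contribution to the three-gluon vertex in the MiniMOM scheme.

To return to the \MS\ scheme we multiply by $GJ$, using $\tau GJ=tG^3$ and
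eq.~(\ref{G}). Let the superscript $(5)$ denote the coefficient of $h^5T^4$. Then
\begin{align}
T_2^{(5)}={}&C_A\Big[-\tfrac{1117618}{2187}-\tfrac{94688}{81}\zeta_3+\tfrac{32}3\zeta_4
+\tfrac{28160}{81}\zeta_5
-\alpha\big(\tfrac{32288}{729}+\tfrac{2560}{729}\zeta_3-\tfrac{2048}{27}\zeta_5\big)\Big]\nn\\
&+C_F\Big[-\tfrac{3139072}{729}+\tfrac{207872}{81}\zeta_3+\tfrac{10240}9\zeta_5\Big],\\
T_1^{(5)}={}&J^{(5)}+C_A\Big[\tfrac{4306891}{32805}-\tfrac{208}{81}\zeta_3
+\tfrac{16}9\zeta_4+\tfrac{128}{45}\zeta_5\Big].\label{T15}
\end{align}
The $C_F$ terms follow from QED; the $C_A$ terms are new.

At two loops, eqs.~(\ref{T1}) and (\ref{T2MM}) reproduce the $C_AT$ terms of
ref.~\cite{DOT3} for all $\xi$. At three loops they can be tested on the couplings
$h_g=\hh\hat T_1^2$ and $h_{gg}=\hh(\hat T_1-\frac12\hat T_2)^2$. We take the
Landau-gauge $\hh$ from eq.~(37) of ref.~\cite{CR}, and its gauge dependence from
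eq.~(\ref{Ja}) below. For SU(3), the coefficients of $h^4N_f^2$ come out as
\begin{align}
h_g:&\quad\tfrac{197149}{972}+\tfrac{28}9\zeta_3
+\big(\tfrac{38}9+\tfrac{16}3\zeta_3\big)\alpha,\nn\\
h_{gg}:&\quad\tfrac{580495}{972}+\tfrac{40}9\zeta_3
+\big(\tfrac{44}9+\tfrac83\zeta_3\big)\alpha-\tfrac89\alpha^2 .
\end{align}
They agree with eqs.~(43) and (48) of ref.~\cite{CR}. We have not compared our
four-loop vertex coefficients with those of ref.~\cite{RUVV}.

%=====================================================================
\section{Results for the ghost-gluon vertex}
%=====================================================================

Two diagrams contribute at first order. The external gluon is attached either to
the ghost line or to the gluon line. With $l=k+p_2$, their sum gives
\begin{equation}
\wG_{\mu\nu}=\delta_{\mu\nu}+\frac{hC_A}2\int\frac{l_\rho D_{\rho\beta}(k)}{l^2}
\Big\{\frac{\delta_{\beta\mu}(l+p_3)_\nu}{(l+p_3)^2}
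-D_{\mu\lambda}(k-p_3)\,\Gamma_{\lambda\beta\nu}(k-p_3,-k,p_3)\Big\}.
\label{kernel}
\end{equation}
In all the limits we need, the external momenta are parallel to $p$. The function
$a$ is then extracted by contracting with $P_{\mu\nu}(p)/(n-1)$, where
$P_{\mu\nu}(p)=\delta_{\mu\nu}-p_\mu p_\nu/p^2$.

\subsection*{Vanishing gluon momentum}

For $p_3=0$, eq.~(\ref{ward}) gives
$\Gamma_{\lambda\beta\nu}=\partial\Pi_{\lambda\beta}/\partial k_\nu$. Since
$D^{-1}=\Pi+kk/\alpha$, it follows that
\[
-D_{\mu\lambda}\Gamma_{\lambda\beta\nu}D_{\beta\rho}
=\partial D_{\mu\rho}/\partial k_\nu+(D_{\mu\nu}k_\rho+k_\mu D_{\nu\rho})/y .
\]
After an integration by parts, eq.~(\ref{kernel}) becomes linear in $D=D(k)$:
\begin{equation}
\wG_{\mu\nu}=\delta_{\mu\nu}+\frac{hC_A}2\int\Big\{\frac{3(Dq)_\mu q_\nu}{x^2}
+\frac{\omega D_{\mu\nu}+k_\mu(Dq)_\nu}{yx}\Big\}.
\end{equation}
The longitudinal part of $D$ contains no quark loops, so it gives just the known
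one-loop terms proportional to $\alpha$~\cite{DOT2,CR}. The transverse part gives
convergent integrals, and eq.~(\ref{master}) yields
\begin{align}
\frac12\int\frac{\omega}{y^{2+u}}\Big(\frac1x-\frac{3\sigma}{x^2}-\frac{2\sigma}{yx}\Big)
&=M_3,\\
\frac32\int\frac{\sigma}{y^{2+u}}\Big(\frac{3(1+\omega)}{x^2}+\frac{2\omega}{yx}\Big)
&=\frac{3(4+3u)}{4(1-u^2)(4-u^2)}\equiv M_g .
\end{align}
Hence
\begin{equation}
a_3=1+\hh C_A\big(\tfrac12\ha+\B[M_3]\big),\qquad
\wG_g=1+\hh C_A\big(\tfrac14\ha+\B[M_g]\big).
\end{equation}
Together with eq.~(\ref{WSTren}), this proves eq.~(\ref{T1}).

\subsection*{Vanishing ghost momentum}

Take the momenta of eq.~(\ref{a2t}), and let $e=p-\omega k/y$, so that $e\cdot k=0$
and $e^2=s$. Then
\begin{equation}
\frac{l_\rho D_{\rho\beta}(k)}{l^2}
=\frac{\alpha k_\beta}{y^2}\Big(1+\frac{z\omega}y\Big)-\frac{z\,e_\beta}{y^2J_k}+O(z^2).
\label{expand}
\end{equation}
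The term with $k_\beta$ is simplified by eq.~(\ref{ward}):
\begin{equation}
-D_{\mu\lambda}(q)\,k_\beta\Gamma_{\lambda\beta\nu}(q,-k,-p)
=P_{\mu\nu}(q)-D_{\mu\lambda}(q)\Pi_{\lambda\nu}(p).
\label{long}
\end{equation}
The last term vanishes on contraction with $p_\nu$. Therefore $\wG_h$ receives no
quark-loop corrections at this order. The transverse projection at $z=0$ gives
\begin{equation}
a_2=1+\frac{hC_A\alpha}2\int\frac1{y^2}
\Big\{1-\Big(1-\frac\sigma x\Big)\frac{J_p}{xJ_q}-\alpha J_p\frac\sigma{x^2}\Big\}.
\end{equation}
Here $\int\sigma/(y^2x^2)=\frac12$. The remaining dependence on $N_f$ is contained
in the convergent integral
\begin{equation}
X=\int\frac{1-\sigma/x}{y^2x}\Big(1-\frac{J_p}{J_q}\Big)
=\B\Big[\chi(v)+\frac{v^2}{2(1-v^2)}\Big]
=\sum_{j\ge1}(2j)!\big(\tfrac12-2\zeta_{2j+1}\big)\tau^{2j}.
\label{X}
\end{equation}
Adding the $N_f$-independent one-loop part~\cite{DOT3}, we get
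\begin{equation}
a_2=1+\hh C_A\big[\ha\big(\tfrac14-\tfrac12L+\tfrac12X\big)-\tfrac14\ha^2\big].
\label{a2}
\end{equation}
The five-loop \MS\ coefficients are
\begin{equation}
a_3^{(5)}=-\tfrac{38720}{729}C_A,\quad
\wG_g^{(5)}=\tfrac{685696}{2187}C_A,\quad
a_2^{(5)}=\alpha C_A\big(\tfrac{7808}{243}-\tfrac{12800}{243}\zeta_3
-\tfrac{2048}{27}\zeta_5\big).
\end{equation}

\subsection*{The derivative $\wa_2$}

We now collect the terms linear in $z$. For the longitudinal part of $D(q)$ we use
$q_\lambda\Gamma_{\lambda\beta\nu}=\Pi_{\beta\nu}(p)-\Pi_{\beta\nu}(k)$, and in the
undifferentiated terms containing $(k-p)^2$ we substitute $k\to-k$. The result is
\begin{align}
\wa_2={}&\frac{hC_A}{2(n-1)}\int\frac{N}{y^2xJ_kJ_q}
-\frac{hC_A\alpha^2J_p}2\int\frac{\omega\sigma}{y^3x^2}
+\frac{hC_A\alpha}2\int\frac1{y^2}\bigg\{
\frac{\partial}{\partial z}\frac{\sigma}{(k-p-zp)^2}\bigg|_{z=0}\nn\\
&+\frac\omega y\Big[1-\frac{2\sigma}x-\Big(1-\frac\sigma x\Big)\frac{J_p}{xJ_q}\Big]
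+\frac{\omega\sigma}{x^2}\Big(1-\frac{J_p}{yJ_k}\Big)\bigg\},\label{a2tint}\\
N={}&P_{\lambda\mu}(q)P_{\mu\nu}(p)\,e_\beta\Gamma_{\lambda\beta\nu}(q,-k,-p)
-\omega sJ_q .
\end{align}

This integral converges at large $k$. At small $k$ one has
$\Gamma_{\lambda\beta\nu}\to-\partial\Pi_{\lambda\nu}(p)/\partial p_\beta$, and the
angular average of the integrand behaves as $-(1-\tau)f$, where
\[
f=\frac{hC_A}{y^2}\Big[\frac{1-1/n}{J_k}-\frac\alpha n\Big].
\]
In $n$ dimensions, $1-\tau$ stands here for $1+J_0'/J_0$. The same $f$ is the
large-$k$ behaviour of the averaged integrand of $G^{(1)}$, eq.~(\ref{G1}). Adding
the scaleless integral $(1-\tau)\int f=0$ therefore turns the square brackets in
eq.~(\ref{Rdef}) into a convergent integral. We may then put $n=4$ and apply
eq.~(\ref{B}) term by term. The added term again gives zero.

All parts of $N$ except the trace over $\lambda,\nu$ are fixed by
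eq.~(\ref{ward}):
\begin{equation}
N=e_\beta\Gamma_{\lambda\beta\lambda}
+s\Big[\frac\omega x(J_p-yJ_k)+(1-x)J_q+yJ_k\Big].
\label{Ntr}
\end{equation}
To calculate the trace, denote the quark momenta by $r$, $r_1=r+p$ and $r_2=r+q$,
and put $\kappa=1+\omega$. After contracting the two $\gamma_\lambda$ matrices, the
quark triangle contributes $-3(n-2)\,t\,Y$, with
\begin{gather}
Y=\int\frac{{\rm d}^nr}{\pi^{n/2}}\;
\frac{(e\cdot r_1)(r^2-\kappa)+\frac12s\,(r_1^2+r_2^2-y)}{r^2r_1^2r_2^2},\\
2\,e\cdot r_1=\kappa-r^2+\Big(1+\frac\omega y\Big)r_1^2-\frac\omega y\,r_2^2 .\nn
\end{gather}
The term $(e\cdot r_1)r^2$ integrates to zero, because $e\cdot k=0$. The other
terms reduce to the scalar triangle
$\Phi=\pi^{-2}\int{\rm d}^4r/(r^2r_1^2r_2^2)$ and to the bubbles
$1/\ep+2-\ln m$, with $m=1,x,y$. Using $\kappa^2+sy=x$, we find
\[
Y=s\Big(\frac1\ep+2\Big)
-\frac12\Big\{x\Phi+\kappa\Big[\ln y-\Big(1+\frac\omega y\Big)\ln x\Big]+s\ln x\Big\}.
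\]
The tree vertex with its counterterm contributes $-2(n-1)s(1-t/\ep)$. The poles
cancel, and
\begin{equation}
e_\beta\Gamma_{\lambda\beta\lambda}=-6sJ_p
+3t\Big\{x\Phi+\kappa\Big[\ln y-\Big(1+\frac\omega y\Big)\ln x\Big]+s\ln x\Big\}.
\end{equation}
No inverse Gram determinant appears. Substituting $t\ln y=J_p-J_k$ and
$t\ln x=J_p-J_q$, we can write eq.~(\ref{Ntr}) as
\begin{gather}
N=J_pN_p+J_qN_q+J_kN_k+3t\,x\Phi,\label{N}\\
N_p=\frac{\omega s}x-3-\frac{3\omega}y,\qquad
N_q=s(1-x)+\frac{3\omega x}y,\qquad
N_k=ys\Big(1-\frac\omega x\Big)-3\kappa .\nn
\end{gather}

The first three terms are integrated by eq.~(\ref{master}), with $ys=3\sigma$:
\begin{gather}
\int\frac{N_p}{y^{2+u}x^{1+v}}=W_p,\qquad\qquad
\int\frac{N_q}{y^{2+u}x}=M_G(-u),\\
\int\frac{N_k}{y^{2+u}x^{1+v}}=\frac{3E}{(1+u)(1-w)}
\Big[\frac{1-v}{2w(2-w)}+\frac{1-u}{2(1+v)(2-w)}+\frac{1-v}u\Big].\nn
\end{gather}
In the last expression the pole at $w=0$ is exactly $3/(4w)$. Its expansion in $v$
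contains only negative powers of $u$. The coefficient of $u^0$ is therefore $W_k$.

For the term with $\Phi$ we apply the triangle rule~\cite{CT} to the $k$ loop.
The difference of two bubbles is a logarithm, so with
$I(a,b)=\int y^{-a}x^{-b}$ the rule reads
\begin{equation}
(a+b-2)\int\frac\Phi{y^ax^b}=a\,\partial_bI(a+1,b)+b\,\partial_aI(a,b+1).
\end{equation}
We put $a=2+u$ and $b=v$, and substitute
\[
I(3+u,v)=\frac{v(1-v)E}{u(1+u)^2(2+u)},\qquad I(2+u,1+v)=-\frac E{u(1+u)} .
\]
This gives $\int\Phi/(y^{2+u}x^v)=K$. Finally, the transverse part of $G^{(1)}$
contributes $\hh C_A\B[M_G]$ (Section~6). This proves eq.~(\ref{R0}).

It remains to consider the gauge-dependent terms of eq.~(\ref{a2tint}). The
$\alpha^2$ term equals $\frac18\hh C_A\ha^2$. In the term linear in $\alpha$, the
$z$ derivative gives $-\frac12$. The terms $-2\omega\sigma/(y^3x)$ and
$\omega\sigma/(y^2x^2)$ give $\frac14$ and $-\frac14$. Including the two terms with
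dressed propagators, we obtain
\begin{equation}
\frac{\hh C_A\ha}2\;\B\Big[\frac{3u-1}4-\frac{(1+u)\chi(u)}2-\frac1{4(1-u)}
+\frac1{2(1-u)(2+u)}\Big].
\end{equation}
The longitudinal part of $G^{(1)}$ contributes $\frac38\hh C_A\ha$. We insert these
results and eq.~(\ref{a2}) into eq.~(\ref{Rdef}), and use
\[
(1-\tau-\tau^2\partial_\tau)\,\B[F]=\B[(1+u)F],
\]
which holds for any power series $F(u)$. The coefficient of $\ha$ in $R$ is then
$R_1$, and that of $\ha^2$ is $-\frac14+\frac18=-\frac18$. This completes the
derivation of eq.~(\ref{T2}).

%=====================================================================
\section{Results for the two-point functions}
%=====================================================================

The first-order term of the ghost propagator is
\begin{equation}
G^{(1)}=hC_A\int\Big[\frac s{yxJ_k}+\alpha\frac{\omega(y+\omega)}{y^2x}\Big].
\label{G1}
\end{equation}
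With an extra factor $y^{-u}$, the two terms give $M_G$ and
$\frac12[1/(1-u^2)-1/(u(2-u))]$. The $u^0$ coefficient of the latter is the number
$\frac38$ used above.

In the \MS\ scheme, the longitudinal term is the ordinary one-loop one, and it
vanishes at $L=0$. From the transverse integrand we subtract $(1-1/n)/(y^2J_k)$
for $y>1$. The remainder converges and equals $\B[M_G]/J_0$. The subtracted part is
elementary, since ${\rm d}J_k=-t\,d(\ep)\,y^{-1-\ep}{\rm d}y$. It equals
\begin{equation}
\frac{\gamma(\ep)}t\ln\frac{J_0}{1-t/\ep},\qquad
\gamma(\ep)=\frac{(3-2\ep)\,\Gamma(4-2\ep)}{12(2-\ep)\,\Gamma(1+\ep)\Gamma^3(2-\ep)} .
\end{equation}
We expand in $t$ and keep the $\ep^0$ term, which gives
\begin{equation}
G=1+hC_A\Big\{\frac{\B[M_G]}{J_0}+\frac3{4t}\ln J_0
+\frac1t\int_0^t\frac{{\rm d}z}z\Big(\gamma(z)-\frac34\Big)\Big\}.
\label{G}
\end{equation}
The simple poles give the Landau-gauge ghost anomalous dimension $hC_A\gamma(t)$,
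known from ref.~\cite{Gr93}. Explicitly,
\begin{align}
G=1+hC_A\Big[&1-\tfrac{95}{32}t+\big(\tfrac{5161}{864}+\tfrac12\zeta_3\big)t^2
-\big(\tfrac{150979}{6912}+\tfrac5{16}\zeta_3-\tfrac9{16}\zeta_4\big)t^3\nn\\
&+\big(\tfrac{4601383}{51840}-\tfrac7{24}\zeta_3-\tfrac38\zeta_4
+\tfrac9{10}\zeta_5\big)t^4+\dots\Big].
\label{Gser}
\end{align}

For the gluon we need only the gauge dependence. We use the change of variables
that underlies the Nielsen and Landau--Khalatnikov--Fradkin
identities~\cite{Nielsen}. Take a transverse background $A$ with covariant
derivative $\nabla$, and write the fluctuation as $Q+\nabla\lambda$, with
$\partial\cdot Q=0$. The Jacobian does not depend on $\alpha$. Gauge invariance
implies $S''\nabla\lambda=g\,j\times\lambda$, where
$j=\delta S/\delta A=J_pA+\dots$ The quadratic action becomes
\begin{equation}
\tfrac12QS''Q+g\,Q\cdot(j\times\lambda)+\tfrac12g\,\nabla\lambda\cdot(j\times\lambda)
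+\frac1{2\alpha}(\partial\cdot\nabla\lambda)^2 ,
\end{equation}
and the free $\lambda$ propagator is $\alpha/y^2$.

At second order in $A$, three contributions depend on $\alpha$. The third term,
taken once or twice, gives $\alpha J_p$ or $\alpha^2J_p^2$ times an integral
without quark loops. The second term, taken twice, adds to $J$ the quantity
\[
-hC_A\,\alpha J_p^2\int\frac{1-\sigma/x}{y^2xJ_q}.
\]
By eq.~(\ref{X}), this is $hC_A\alpha J_p$ times the sum of $X$ and another
integral without quark loops. The integrals without quark loops are fixed by the
one-loop result~\cite{DOT3}, and their pole is removed by $Z_3$. Hence
\begin{equation}
J=J\big|_{\alpha=0}+hC_AJ_0\Big[\alpha\big(X-\tfrac12-\tfrac12L\big)
-\tfrac14\alpha^2J_0\Big].
\label{Ja}
\end{equation}
The three-loop terms
$C_AT^2[(\frac{16}9-\frac{64}9\zeta_3)\alpha-\frac{100}{81}\alpha^2]$ that follow
from eq.~(\ref{Ja}) agree with ref.~\cite{RUVV}.

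%=====================================================================
\section{Renormalization group quantities}
%=====================================================================

In the Landau gauge, we write the MiniMOM $\beta$ function as
\[
\frac{{\rm d}\ln\hh}{{\rm d}\ln\mu^2}=\tau-\hh\,(C_AF_A+C_FF_F).
\]
The five-loop result of ref.~\cite{RUVV} corresponds to
\begin{align}
F_A&=\tfrac{11}3-5\tau+\big(\tfrac{69}8+6\zeta_3\big)\tau^2
-\big(\tfrac{28}3+14\zeta_3\big)\tau^3
+\big(\tfrac{473}{16}+75\zeta_3-30\zeta_5\big)\tau^4+\dots,\\
F_F&=-3\tau+\big(\tfrac{23}2-12\zeta_3\big)\tau^2-(54-36\zeta_3)\tau^3
+\big(\tfrac{603}2-126\zeta_3-180\zeta_5\big)\tau^4+\dots\label{FF}
\end{align}
We have recovered these coefficients from eq.~(\ref{Gser}), the four-loop $J$ of
ref.~\cite{RUVV} and the \MS\ $\beta$ function~\cite{five}. For SU(3) they match
eq.~(4.11) of ref.~\cite{RUVV}. This checks eq.~(\ref{Gser}) through four loops.

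In the Landau gauge $hG^2/J$ is RG invariant, so that
$\eta=2G'/G-{\rm d}\ln\hh/{\rm d}\ln\mu^2$. Restoring the scale in
eq.~(\ref{G1}) multiplies $M_G$ by $e^{-uL}$, whence $G'=-\hh C_A\B[uM_G]$.

For $\alpha\ne0$, write eq.~(\ref{Ja}) as $J=J|_{\alpha=0}(1+\Delta)$. At fixed
$\tau$ this changes $\eta$ by $\Delta'-\tau\Delta$, where the second term arises
because $\tau$ contains the full $J$. Thus
\begin{equation}
\eta=-\tau+\hh C_FF_F+\hh C_A\Big\{F_A-2\B[uM_G]
+\ha\Big(\tau^2\partial_\tau X-\tau X-\frac{1-\tau}2\Big)+\frac{\ha^2\tau}2\Big\},
\label{eta}
\end{equation}
with
$2\B[uM_G]=\frac32-\frac34\tau+\frac{15}4\tau^2-\frac{45}8\tau^3+\frac{189}4\tau^4+\dots$
Substituting eq.~(\ref{eta}) into eq.~(\ref{T2}) gives eq.~(\ref{T2MM}).

Eq.~(\ref{T1}) also relates two $\beta$ functions to all loops. In the Landau
gauge, $1/h_g=1/\hh-2C_A\B[M_3]$. The $\beta$ function of $h_g$ is therefore
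obtained from the MiniMOM one by the replacement
\begin{equation}
F_A\to F_A-2\tau^2\partial_\tau\B[M_3]
=F_A-\tfrac38\tau^2+\tfrac12\tau^3-\tfrac{135}{16}\tau^4+15\tau^5+\dots
\end{equation}
The last term shown is of six-loop order.

%=====================================================================
\section{Conclusion}
%=====================================================================

We have obtained the zero-momentum ghost-gluon vertex and the ratio $T_1/(GJ)$ to
all loops at first order in $1/N_f$, for any value of the covariant-gauge
parameter. The same has been done for the remainder $R$ in the differential WST
identity. As a result, $T_2/(GJ)$ is expressed in closed form through the gluon
anomalous dimension. With the known five-loop RG input, this gives all five-loop
$N_f^4$ terms of the two vertices in the MiniMOM scheme. In the \MS\ scheme it
gives those of $T_2$, $T_1-J$, $G$ and the ghost-gluon functions.

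Two things have not been calculated. One is the set of five-loop terms with lower
powers of $N_f$. The other is the Landau-gauge $C_A$ part of $J^{(5)}$, which
involves two quark triangles joined by two bubble chains. This single number
cancels from the five-loop MiniMOM vertices. It is needed for the \MS\ value of
$T_1^{(5)}$ in eq.~(\ref{T15}), and for the six-loop term of $T_2$.

\end{document}
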